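\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{question*}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}

\begin{document}

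\title{Conformal measures at the zero of the pressure for entire maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be a hyperbolic transcendental entire map with topological pressure $P(f,t)$. Bara\'nski, Karpi\'nska and Zdunik showed that $P(f,t)=0$ if some $t$-conformal measure charges the non-escaping points, and that $P(f,t)=0$ implies the existence of a $t$-conformal measure. They left open where this measure lives. For every $t\in(1,2]$, which is the whole possible range, we construct a hyperbolic entire map of order $1/2$ with two singular values, such that $P(f,t)=0$ and all conformal measures are carried by the escaping set. Hence the form of a question of R.~D.~Mauldin which concerns the radial Julia set has a negative answer. For every $t\in(1,2)$ we also construct such a map whose $t$-conformal measures are carried by the radial Julia set, but admit no absolutely continuous invariant probability measure.
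\end{abstract}

\maketitle

\section{Introduction}

Let $f:\C\to\C$ be a transcendental entire map, with iterates $f^n$. Its \emph{Fatou set} $F(f)$ is the largest open set on which the iterates form a normal family, its \emph{Julia set} is $J(f)=\C\setminus F(f)$, and its \emph{escaping set} is $I(f)=\{z: f^n(z)\to\infty\}$. We refer to \cite{Ber} for background. The map is \emph{hyperbolic} if the orbits of its singular (critical and finite asymptotic) values lie in a compact subset of $F(f)$. In this case the \emph{radial Julia set} of $f$ is $J_r(f)=J(f)\setminus I(f)$.

We measure derivatives in the spherical metric and write, for $t>0$,
\[
f^*(z)=\frac{(1+|z|^2)f'(z)}{1+|f(z)|^2},\qquad S_n(t,w)=\sum_{z\in f^{-n}(w)}|(f^n)^*(z)|^{-t}.
\]
The \emph{topological pressure} of a hyperbolic map is
\[
P(f,t)=\lim_{n\to\infty}\frac1n\ln S_n(t,w),\qquad w\in J(f),
\]
and $\sum_n S_n(t,w)$ is its \emph{Poincar\'e series}. A Borel probability measure $m$ on $J(f)$ is \emph{$t$-conformal} if $m(f(A))=\int_A|f^*|^t\,dm$ whenever $f$ is injective on a Borel set $A$.

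For a hyperbolic rational map, the zero of the pressure is the dimension of the Julia set and the exponent of its unique conformal measure \cite{Bow,Sul}. M.~Urba\'nski and A.~Zdunik \cite{UZ03,UZ04} found that for hyperbolic exponential maps the part of the Julia set is played by $J_r(f)$. V.~Mayer and M.~Urba\'nski extended this to large classes of maps, defined by conditions on the growth of the derivative \cite{MU10} or on the geometry of the tracts \cite{MU20}; see the survey \cite{MUs}. When their theory applies at the zero of the pressure, it gives a conformal measure on $J_r(f)$ and an equivalent invariant probability measure.

Without such conditions, K.~Bara\'nski, B.~Karpi\'nska and A.~Zdunik proved Bowen's formula for $J_r(f)$ in \cite{BKZ12}, and then the following result, which we quote for hyperbolic entire maps only.

\begin{thm}[{\cite[Theorems A and C]{BKZ18}}]\label{thm:BKZ}
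Let $f$ be a hyperbolic transcendental entire map.
\begin{itemize}
\item[(a)] If $f$ has a $t$-conformal measure $m$, then $P(f,t)\le0$, with equality if $m(J_r(f))>0$.
\item[(b)] If $P(f,t)=0$, then $f$ has a $t$-conformal measure $m_t$, which satisfies $m_t(\{|z|\ge r\})=o((\ln r)^{3t}/r^t)$ as $r\to\infty$.
\end{itemize}
\end{thm}

This was a partial answer to R.~D.~Mauldin, who had asked whether a zero of the pressure is equivalent to the existence of a conformal measure, as it is for infinite conformal iterated function systems \cite{MaU}. The two parts of Theorem~\ref{thm:BKZ} are not converse to each other, since (b) does not say whether $m_t$ charges $J_r(f)$. To decide when it does is named in \cite[Remark 1.3]{BKZ18} as a main remaining problem.

The distinction matters, because conformal measures which are not carried by $J_r(f)$ need not detect the zero of the pressure. For instance, K.~Thomsen \cite{Tho} constructed locally finite conformal measures for hyperbolic exponential maps for all exponents above the zero. In the other direction, V.~Mayer and A.~Zdunik \cite{MZ} found hyperbolic entire maps with no conformal measure on $J_r(f)$, the reason being that the pressure has no zero. Both results are consistent with the following form of Mauldin's question, in which $J_r(f)$ stands for the limit set of an iterated function system.

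\begin{question*}
For a hyperbolic entire map $f$, is $P(f,t)=0$ equivalent to the existence of a $t$-conformal measure $m$ with $m(J_r(f))>0$?
\end{question*}

A classical argument shows that $m(J_r(f))$ equals $0$ if the Poincar\'e series converges and $1$ if it diverges (Proposition~\ref{prop:01}). So the point is whether the series can converge at a zero of the pressure. Our main result says that it can, for every possible exponent.

\begin{thmA}
For every $t\in(1,2]$ there is a hyperbolic entire map $f$ of order $1/2$, with critical values $\pm1$ and no finite asymptotic values, such that
\[
P(f,t)=0\qquad\text{and}\qquad\sum_{n=0}^\infty S_n(t,w)<\infty\quad\text{for }w\in J(f).
\]
This map has a $t$-conformal measure and $\dim_HJ_r(f)=t$, but every conformal measure of $f$, of any exponent, gives full mass to $I(f)$.
\end{thmA}

Even when the conformal measure does live on $J_r(f)$, the invariant measure may be missing.

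\begin{thmB}
For every $t\in(1,2)$ there is a hyperbolic entire map $f$ of order $1/2$, with critical values $\pm1$ and no finite asymptotic values, such that $P(f,t)=0$ and the following holds. Every $t$-conformal measure $m$ satisfies $m(J_r(f))=1$, but no $f$-invariant probability measure is absolutely continuous with respect to $m$.
\end{thmB}

In the language of countable Markov shifts \cite{Sar}, these maps are transient and null recurrent, respectively.

\begin{rem}
The ranges of $t$ are the largest possible. A zero of the pressure always lies in $(1,2]$ by Theorem~\ref{thm:pressure}, and Theorem~B is false for $t=2$ by \cite[Proposition 5.10]{BKZ18}. The order is the smallest possible for a transcendental entire map with a bounded singular set, by Wiman's theorem. Finally, a transcendental entire map with one singular value is conjugate to $\lambda e^z$, and for these maps neither phenomenon occurs \cite{UZ04,MU10}.
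\end{rem}

We also note that the estimate in \cite[Theorem C]{BKZ18} can be improved by a logarithmic factor, for all conformal measures. We do not claim that the new exponent is optimal.

\begin{thmC}
Let $f$ be a meromorphic map with a logarithmic tract over $\infty$. Then every $t$-conformal measure $m$ satisfies
\[
\int_{\{|w|>e\}}\frac{|w|^t}{(\ln|w|)^{3t-1}}\,dm(w)<\infty,\qquad\text{and so}\qquad m(\{|w|\ge r\})=o\Big(\frac{(\ln r)^{3t-1}}{r^t}\Big).
\]
\end{thmC}

The maps in Theorems A and B are obtained from $\cos\sqrt z$ by sewing in polynomials with critical values $\pm1$ along the positive axis (Section~\ref{sec:constr}). Polynomials placed far away hardly change the first terms of the Poincar\'e series. Nevertheless, enough of them make the pressure positive, while moving the last one by a period of the cosine changes the pressure very little. So the pressure can be adjusted almost independently of any given initial part of the series (Section~\ref{sec:pressure}). The theorems then follow by induction (Sections~\ref{sec:A} and~\ref{sec:B}).

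The closest earlier examples are those of \cite{MZ} and L.~Rempe-Gillen's hyperbolic maps with $\dim_HJ_r(f)=2$ \cite{Rem}, both obtained by approximation. Our polynomials are related to those of O.~Ivrii, P.~Lin, S.~Rohde and E.~Sygal \cite{ILRS}, whose trees keep edges of definite size and include a sequence converging to the Julia set of $z^2+1/4$. We obtain them by a quasiconformal correction, a method used for such trees by C.~Bishop \cite{Bis}. The area estimate in Proposition~\ref{prop:area} uses the density argument of C.~McMullen \cite{McM}.

\section{Preliminaries}

\subsection*{Notation}
We write $\D(z,r)$ for the Euclidean disc, $\D(r)=\D(0,r)$, and $\HH$ for the upper half-plane. The letters $c,C$ denote positive constants which may change from line to line, and $a\asymp b$ means $c\le a/b\le C$. Statements of \cite{BKZ18} are numbered as in its arXiv version of August 2016.

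\subsection*{Pressure}
We use the following facts.

\begin{thm}[{\cite[Theorems A and B]{BKZ12}, \cite{BKZ09}}]\label{thm:pressure}
Let $f$ be a hyperbolic transcendental entire map and $t_0=\dim_HJ_r(f)$. The limit $P(f,t)$ exists, possibly equal to $+\infty$, and does not depend on $w\in J(f)$. It is positive for $t<t_0$ and negative for $t>t_0$. Moreover, $P(f,2)\le0$ and $t_0>1$.
\end{thm}

\subsection*{Distortion estimates}
If $g$ is univalent on $\D(w,r)$ and omits a value $a$, then Koebe's theorems give
\begin{equation}\label{eq:K1}
\Big|\frac{g''(w)}{g'(w)}\Big|\le\frac4r,\qquad\Big|\frac{g'(w)}{g(w)-a}\Big|\le\frac4r.
\end{equation}
If $g$ is univalent on $\HH$, then $\ln(|g'(\theta)|\im\theta)$ is $2$-Lipschitz in the hyperbolic metric $|d\theta|/\im\theta$. In particular,
\begin{equation}\label{eq:K2}
c|\theta|^{-3}\le\Big|\frac{g'(\theta)}{g'(i)}\Big|\le C|\theta|\qquad\text{if }\im\theta\ge1\text{ and }|\re\theta|\le2\im\theta.
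\end{equation}
If $\xi+E(\xi)$ is univalent for $|\xi|>1$ and $E(\infty)=0$, then the area theorem gives
\begin{equation}\label{eq:K3}
|E(\xi)|\le1,\qquad|E'(\xi)|\le(|\xi|^2-1)^{-1}\qquad\text{for }|\xi|\ge2.
\end{equation}

\section{Introductory results and proof of Theorem C}

The first statement is a version of the Hopf--Tsuji--Sullivan dichotomy; compare \cite{ADU,Sar} and \cite[Section 4]{MUs}. We include the short proof.

\begin{prop}\label{prop:01}
Let $f$ be a hyperbolic transcendental entire map and $t>0$. The series $\sum_nS_n(t,w)$ converges either for all $w\in J(f)$ or for none. Every $t$-conformal measure $m$ satisfies $m(I(f))=1$ in the first case and $m(J_r(f))=1$ in the second.
\end{prop}

\begin{proof}
There is $r>0$ such that all inverse branches of all iterates are defined on $\D(w,r)$ for every $w\in J(f)$, and omit a given singular value. By \eqref{eq:K1}, the values of $S_n(t,\cdot)$ on $\D(w,r/2)$ are comparable, uniformly in $n$. If the series converges at $w\in J(f)$, then by the chain rule it converges on the backward orbit of $w$. This orbit is dense in $J(f)$, because $w$ is not an asymptotic value and hence not exceptional. So the series converges on $J(f)$, and its sum is locally bounded.

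By conformality, for every Borel set $E\subset J(f)$,
\begin{equation}\label{eq:pull}
m(f^{-n}(E))=\int_ES_n(t,w)\,dm(w).
\end{equation}
If the series converges, then $\sum_nm(f^{-n}(K))<\infty$ for every compact $K\subset J(f)$, and the Borel--Cantelli Lemma gives $m(I(f))=1$.

Conversely, suppose $m(K\cap I(f))>0$ for some compact $K\subset J(f)$. Let $E$ be the set of points of $K$ which never return to $K$. The sets $f^{-n}(E)$, $n\ge0$, are pairwise disjoint and cover $K\cap I(f)$. By \eqref{eq:pull} we get $m(E)>0$ and $\int_E\sum_nS_n(t,w)\,dm(w)\le1$, so the series converges.
\end{proof}

\begin{proof}[Proof of Theorem C]
After shrinking the tract $U$, we may assume that $U\cap\D(1)=\emptyset$ and that there is a conformal map $\psi:\{\re\zeta>x_0\}\to U$ with $f\circ\psi=\exp$. Let $x=\ln|w|$ be large. Then $w$ has at least $x/4$ logarithms $\zeta$ with $|\im\zeta|\le x$. For each of them, \eqref{eq:K2} applied to $1/\psi$ (after an affine change of variable) gives
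\[
|f^*(\psi(\zeta))|^{-1}=\frac{1+|w|^2}{|w|}\,\frac{|\psi'(\zeta)|}{1+|\psi(\zeta)|^2}\ge\frac{|w|}2\,|(1/\psi)'(\zeta)|\ge\frac{c|w|}{x^3}.
\]
By conformality, $1\ge m(U)\ge c\int_{\{|w|>R\}}|w|^t(\ln|w|)^{1-3t}\,dm(w)$ for large $R$. The second assertion follows, since $r^t(\ln r)^{1-3t}$ is eventually increasing.
\end{proof}

\section{Construction of a family of entire maps}\label{sec:constr}

\subsection*{Polynomials with two critical values}
We need polynomials of large degree which take values of moderate size on a disc of definite radius.

\begin{lem}\label{lem:poly}
There are $C_0>0$, a compact set $K_0\subset\HH$ and real polynomials $p_N$, $N\ge1$, of even degrees $d_N$ with $2\le d_{N+1}/d_N\le8$, such that:
\begin{itemize}
\item[(a)] the critical values of $p_N$ lie in $\{-1,1\}$, and each of the rays $(-\infty,-1]$, $[0,\infty)$ contains no critical point and is mapped bijectively onto $[1,\infty)$;
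\item[(b)] the set $\Gamma_N=p_N^{-1}([-1,1])$ satisfies $[-1,0]\subset\Gamma_N\subset\D(C_0)$;
\item[(c)] $4\le|p_N|\le C_0$ on some disc $B_N\subset K_0$ of radius $1/C_0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $q(z)=z+z^2$ and $\tau(\vartheta)=-\sin^2(\vartheta/2)$. In the coordinate $\zeta=-1/z$ the map $q$ becomes $\zeta\mapsto\zeta+1+1/(\zeta-1)$. For $\re\zeta\ge2$ this map increases $\re\zeta$ by a number in $[1,2]$ and multiplies $\im\zeta$ by $1-|\zeta-1|^{-2}$. In the same half-plane we have $z=\tau(\vartheta(\zeta))$, where
\[
\vartheta(\zeta)=2\arcsin\zeta^{-1/2},\qquad\vartheta'(\zeta)=-\frac1{\zeta\sqrt{\zeta-1}}.
\]
We draw two conclusions. First, the critical point of $q$ corresponds to $\zeta=2$. So the critical values of $q^N$ are $\tau(\vartheta_1),\dots,\tau(\vartheta_N)$, where $\pi>\vartheta_1>\dots>\vartheta_N>0$ and consecutive terms of this chain differ by at least $cN^{-3/2}$. Second, let $B\subset\HH$ be the set where $3\le\re\zeta\le4$ and $1\le\im\zeta\le2$. On $q^N(B)$ we have $N+3\le\re\zeta\le2N+4$ and $1/2\le\im\zeta\le2$. Integrating $\vartheta'$ vertically from the real axis, we obtain
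\begin{equation}\label{eq:height}
q^N(z)=\tau(\vartheta)\quad\text{with}\quad|\im\vartheta|\asymp N^{-3/2}\qquad\text{for }z\in B.
\end{equation}

Let $M=\lceil AN^{3/2}\rceil$, where the constant $A\ge1$ is so large that the differences in the chain are at least $2\pi/M$, and $\sinh(M|\im\vartheta|)\ge4$ in \eqref{eq:height}. Let $\alpha$ be the piecewise linear homeomorphism of $[0,\pi]$ which fixes the endpoints and moves each $\vartheta_j$ to a nearest point of $(\pi/M)\Z$. Its slopes lie in $[1/2,3/2]$. Extend it to an odd map of $\R$ commuting with the translation by $2\pi$. Then $x+iy\mapsto\alpha(x)+iy$ descends under $\tau$ to a $2$-quasiconformal homeomorphism $\eta$ of $\C$, which commutes with complex conjugation, preserves $[-1,0]$ and is the identity on $[0,\infty)$.

Let $T$ be the polynomial of degree $M$ with $T(\tau(\vartheta))=\cos M\vartheta$, and put $G=T\circ\eta\circ q^N$. This map is $2$-quasiregular, of degree $d_N=2^NM$, and its critical values lie in $\{-1,1\}$. The set $G^{-1}([-1,1])=q^{-N}([-1,0])$ contains $[-1,0]$ and lies in $\overline{\D(2)}$. The assertion of (a) about the rays holds for $G$. Since $\eta$ does not change $\im\vartheta$, \eqref{eq:height} gives $4\le|G|\le C$ on $B$.

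By the measurable Riemann mapping theorem, $G=p_N\circ\omega_N$, where $p_N$ is a real polynomial and $\omega_N$ is a $2$-quasiconformal homeomorphism of $\C$ which fixes $-1$ and $0$ and commutes with conjugation. Such homeomorphisms preserve $\HH$ and form a compact family. This gives (a)--(c). The bounds on $d_{N+1}/d_N$ follow from the choice of $M$.
\end{proof}

We call $\Gamma_N$ the \emph{tree} of $p_N$. Write $d=d_N$. The map $p_N$ on $\C\setminus\Gamma_N$ and the map $(\xi^d+\xi^{-d})/2$ on $\{|\xi|>1\}$ are connected coverings of degree $d$ of $\C\setminus[-1,1]$. Hence there is a conformal map $\beta_N:\{|\xi|>1\}\to\C\setminus\Gamma_N$ with
\[
p_N(\beta_N(\xi))=(\xi^d+\xi^{-d})/2,\qquad\beta_N'(\infty)>0.
\]
It commutes with conjugation. Put
\[
\Omega=\C\setminus\big((-\infty,-1]\cup[0,\infty)\big),\qquad\Pi_N=\{0<\re\theta<\pi d_N\},
\]
and define $\sigma_N(\theta)=\beta_N(-e^{-i\theta/d})$ and $\sigma_N(\bar\theta)=\overline{\sigma_N(\theta)}$ for $\theta\in\Pi_N\cap\HH$. Then
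\[
\sigma_N:\Pi_N\setminus\R\to\Omega\setminus\Gamma_N\quad\text{is biholomorphic, and}\quad p_N\circ\sigma_N=\cos.
\]
We regard $\Omega$ as a strip, each of whose two sides consists of both banks of one ray. The map $\sigma_N$ extends to a homeomorphism from the sides of $\Pi_N$ onto the sides of $\Omega$. By Lemma~\ref{lem:poly}(b), the maps $\beta_N$ lie in a compact family of univalent maps commuting with conjugation. So, after enlarging $K_0$,
\begin{equation}\label{eq:centre}
\sigma_N(\theta_N)\in K_0,\qquad|\sigma_N'(\theta_N)|\asymp1/d_N,\qquad\text{where }\theta_N=(\pi/2+i)d_N.
\end{equation}

\subsection*{Sewing}
Let $\ell(N)$ be the least $k\ge1$ with $\exp^k(1)\ge N$, where $\exp^k$ is the $k$-th iterate, and let
\[
Y_N=100\pi d_N\ell(N).
\]
Then $Y_N\in2\pi\Z$ and $2\le Y_{N+1}/Y_N\le16$.

\begin{defn}
A \emph{configuration} $\ba$ is an empty, finite or infinite sequence of pairs $(N_j,y_j)$ with
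\[
y_j\in2\pi\Z,\qquad y_j\ge Y_{N_j},\qquad y_{j+1}\ge2y_j.
\]
The numbers $y_j$ are its \emph{positions}, and the intervals $\Delta_j=[y_j,y_j+\pi d_{N_j}]$ are its \emph{slits}. We put $\Delta=\bigcup_j(\Delta_j\cup-\Delta_j)$. An \emph{extension beyond $R$} of a finite configuration is a configuration obtained by appending pairs with positions at least $R$. We write $\ba_k\to\ba$ if, for every $R$ and all large $k$, the configurations $\ba_k$ and $\ba$ have the same pairs with positions at most $R$.
\end{defn}

Since $\ell(N)\to\infty$, the lengths of the slits satisfy
\begin{equation}\label{eq:short}
|\Delta_j|\le y_j/100,\qquad|\Delta_j|/y_j\to0\ \text{ as }y_j\to\infty,\text{ uniformly in }\ba.
\end{equation}

Given $\ba$, take the plane with the coordinate $u=\theta^2$, $\re\theta\ge0$, and the function $\cos\theta$ on it. For each $j$, remove the strip $\{\theta\in y_j+\Pi_{N_j}\}$ and sew in a copy of $\Omega$, identifying the sides by $\sigma_{N_j}(\theta-y_j)$. The resulting surface $X$ is homeomorphic to the plane. The functions $\cos\theta$ and $p_{N_j}$ together define a continuous map $f:X\to\C$. On the seams it is a local homeomorphism, except at their real points, where its local degree is $2$. We give $X$ the complex structure in which $f$ is holomorphic.

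The critical values of $f$ are $\pm1$. If a disc $D$ contains neither of these points, except possibly as its centre, then each component of $f^{-1}(D)$ meets at most one seam and is relatively compact. So $f$ has no finite asymptotic values.

The inclusion outside the strips and the maps $\sigma_{N_j}(\theta-y_j)$ inside them form a conformal map $\Psi$ from $\C\setminus\{\theta^2:\theta\in\Delta\}$ onto the complement of the trees in $X$. If a Jordan curve in the $u$-plane avoids the slits, then its image bounds the domain which consists of the image of its interior and the trees of the enclosed slits. The annuli $\{(1.01y_j)^2<|u|<(2y_j)^2\}$ avoid the slits, are disjoint and have equal moduli. For a finite configuration, a whole neighbourhood of infinity avoids the slits. In both cases the Gr\"otzsch inequality shows that $X$ is conformally equivalent to $\C$.

Fix $\Lambda\ge100$ and identify $X$ with $\C$ so that $\Psi(0)=0$ and $\Psi'(0)=\Lambda$. We obtain a transcendental entire map $f=f_\ba$ and an even function $\varphi(\theta)=\Psi(\theta^2)$ with
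\[
f(\varphi(\theta))=\cos\theta\qquad\text{for }\theta\in\C\setminus\Delta.
\]
The function $\varphi$ maps $\HH$ conformally onto $f^{-1}(\C\setminus[-1,1])$ and has no zeros in $\HH$. For the empty configuration, $\varphi(\theta)=\Lambda\theta^2$.

\begin{rem}\label{rem:ext}
Suppose that $\ba$ contains $(N,y)$ and $\tilde\ba$ contains $(N,\tilde y)$. Then the map $\varphi(\theta)\mapsto\tilde\varphi(\theta+\tilde y-y)$, defined for $\theta$ near the slit at $y$, extends conformally across the corresponding tree. Indeed, it is the identity on the copy of $\Omega$ and a translation on the adjacent pieces.
\end{rem}

\subsection*{Behaviour at infinity}
Put $\lambda(r)=-\varphi(ir)$ for $r>0$.

\begin{lem}\label{lem:asym}
For every $\kappa\in(0,1)$ we have $\varphi(r\theta)/\lambda(r)-\theta^2\to0$ as $r\to\infty$, uniformly in $\ba$ and in $\theta$ such that $\kappa\le|\theta|\le1/\kappa$ and $\dist(r\theta,\Delta)\ge\kappa r$. Consequently, uniformly in $\ba$,
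\begin{equation}\label{eq:logder}
\theta\varphi'(\theta)/\varphi(\theta)\to2\qquad\text{as }\theta\to\infty\text{ with }\dist(\theta,\Delta)\ge\kappa|\theta|.
\end{equation}
\end{lem}

\begin{proof}
Take any configurations $\ba_n$ and any $r_n\to\infty$, and let $G_n(u)=\Psi_n(r_n^2u)/\lambda_n(r_n)$. By \eqref{eq:short} and the condition $y_{j+1}\ge2y_j$, along a subsequence the rescaled slits converge in $\C\setminus\{0\}$ to a set $E$ without accumulation points in $\C\setminus\{0\}$. The maps $G_n$ are univalent, vanish only at $0$, and fix $-1$. By \eqref{eq:K1}, a further subsequence converges on $\C\setminus(E\cup\{0\})$ to a zero-free function $G$.

The image under $G$ of each circle about $0$ which avoids $E$ winds once around $0$, as this is true for $G_n$. Thus $G$ is non-constant, hence univalent. A univalent map extends meromorphically and univalently over isolated singularities. So $G$ extends over $E$, then over $0$ and $\infty$, and is a M\"obius map. The winding numbers force $G(0)=0$ and $G(\infty)=\infty$, so $G(u)=u$. This proves the first assertion. The second follows by Cauchy's estimates.
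\end{proof}

\begin{lem}\label{lem:basic}
Every map $f_\ba$ is hyperbolic, has order $1/2$, and maps $\D(25)$ into $\D(2)$. If $\ba_k\to\ba$, then $f_{\ba_k}\to f_\ba$ locally uniformly.
\end{lem}

\begin{proof}
By Koebe's theorem $\D(25)\subset\Psi(\D(1))$, and on this set $|f|\le\cosh1<2$. So $\D(25)\subset F(f)$, the orbits of $\pm1$ stay in $\D(2)$, and $f$ is hyperbolic.

Integrating \eqref{eq:logder} along the imaginary axis gives $|\lambda(r)|=r^{2+o(1)}$. For large $r$ choose $s\in[r,2r]$ with $\dist(s,\Delta)\ge r/10$. By Lemma~\ref{lem:asym}, the curve $\varphi(\{|\theta|=s\})$ surrounds $\D(|\lambda(r)|/2)$. On this curve $|f|\le e^{2r}$, while $f(-\lambda(r))=\cosh r$. Hence the order is $1/2$.

If $\ba_k\to\ba$, then by Remark~\ref{rem:ext} the maps $\Psi_k\circ\Psi^{-1}$ extend to univalent maps $\phi_k$ on domains exhausting $\C$, with $\phi_k(0)=0$, $\phi_k'(0)=1$ and $f_{\ba_k}\circ\phi_k=f_\ba$. By Koebe's theorem, $\phi_k$ tends to the identity, which proves the last assertion.
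\end{proof}

\section{The pressure in the family}\label{sec:pressure}

Fix $t\in(1,2]$. Constants may depend on $t$ and $\Lambda$, but not on the configuration, unless stated otherwise. We write $P(\ba)=P(f_\ba,t)$ and $S_n(w)=S_n(t,w)$.

\subsection*{The transfer operator}
Let $V=\{|w|\ge4\}$. By Lemma~\ref{lem:basic}, $J(f)\subset V$ and $f^{-1}(V)\subset V$. For $w\in V$, every branch $g$ of $f^{-n}$ is univalent and zero-free on $\D(w,|w|/2)$. By \eqref{eq:K1},
\begin{equation}\label{eq:dist}
\Big|\frac{g''(w)}{g'(w)}\Big|\le\frac8{|w|},\qquad\Big|\frac{g'(w)}{g(w)}\Big|\le\frac8{|w|},\qquad\big|\nabla\ln|g^*|(w)\big|\le\frac{26}{|w|}.
\end{equation}
Call a function $h:V\to(0,\infty]$ \emph{regular} if
\[
h(w)\le e^{52|\Log(w/w')|}\,h(w')\qquad\text{for all }w,w'\in V,
\]
where $\Log$ is the principal logarithm. By \eqref{eq:dist}, $S_n(s,\cdot)$ is regular for every $s\le2$. In particular, both the pressure and the convergence of the Poincar\'e series can be read off at the point $w=4$.

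Let $\LL h(w)=\sum_{f(z)=w}|f^*(z)|^{-t}h(z)$, so that $S_n=\LL^n1$. Each $w\in V$ equals $\cos\theta_0$ for some $\theta_0$ with $\im\theta_0>2$. Its preimages are the distinct points $\varphi(\theta)$, where $\theta$ runs over the row $\RR=\theta_0+2\pi\Z$. Hence
\begin{equation}\label{eq:L}
\LL h(w)=\Big(\frac{1+|w|^2}{|\sin\theta_0|}\Big)^t\sum_{\theta\in\RR}H(\theta),\qquad H(\theta)=h(\varphi(\theta))\Big(\frac{|\varphi'(\theta)|}{1+|\varphi(\theta)|^2}\Big)^t.
\end{equation}

We single out the preimage $\hat w=\varphi(\theta_0)$ with $-\pi<\re\theta_0\le\pi$. Here $|\theta_0|\asymp\ln|w|$. Since $\Psi$ is univalent on $\D(100)$, both $|\varphi(i)|$ and $|\varphi'(i)|$ are comparable to $\Lambda$. So \eqref{eq:K2} gives
\begin{equation}\label{eq:hat}
|\hat w|\le C(\ln|w|)^2,\qquad|f^*(\hat w)|\le C(\ln|w|)^7/|w|\qquad\text{for }w\in V,
\end{equation}
and also $|\lambda(r)|\le Cr^2$ for $r\ge1$.

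\subsection*{Local sums}
Fix a large $r_0$ and a continuous function $\chi:\C\to[0,1]$, equal to $1$ on $\D(r_0)$ and to $0$ outside $\D(2r_0)$. Put
\[
Z_n=Z_n(\ba)=\LL^n\chi(4).
\]
The next lemma is a uniform version of \cite[Proposition 3.5]{BKZ18}, and uses the same device of pulling distant points back through the tract.

\begin{lem}\label{lem:Z}
If $r_0$ is large enough, then there are constants $c_0>0$ and $a_j>0$ with $a_j^{1/j}\to0$, such that for all configurations:
\begin{itemize}
\item[(a)] $Z_n\le S_n(4)\le\sum_{j\ge0}a_jZ_{n+j}$, and hence $\sum_nS_n(4)\asymp\sum_nZ_n$;
\item[(b)] $P(\ba)=\sup_{n\ge0}\frac1{n+1}\ln(c_0Z_n)$;
\item[(c)] if $\ba_k\to\ba$, then $Z_n(\ba_k)\to Z_n(\ba)$ for every $n$, and $P(\ba)\le\liminf_kP(\ba_k)$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq:hat}, we can choose $r_0>2e^{8\pi}$ such that $|\hat z|\le|z|^{1/2}$ and $|f^*(\hat z)|\le|z|^{-1/2}$ for $|z|\ge r_0$, and $|\hat z|<r_0$ for $z\in V\cap\D(r_0^{10})$.

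(a) Given $z\in f^{-n}(4)$, apply the injective map $z\mapsto\hat z$ until the first time $j\ge0$ at which the resulting point $z'$ lies in $\D(r_0)$. If $j\ge1$, then $|z|\ge r_0^{2^{j-1}}$ and $|(f^j)^*(z')|\le|z|^{-1/2}$. Thus
\[
|(f^n)^*(z)|^{-t}\le a_j\,|(f^{n+j})^*(z')|^{-t},
\]
where $a_0=1$ and $a_j=r_0^{-2^{j-2}}$ for $j\ge1$. Summing over $z$ gives the upper bound. The lower bound is clear.

(b) Let $w\in V\cap\D(2r_0)$. Join $4$ to $w$ by a path in $V$ of length at most $\ln r_0+\pi$ in the metric $|dw|/|w|$. Continuation along this path gives a bijection $f^{-l}(4)\to f^{-l}(w)$. By \eqref{eq:dist}, it changes spherical derivatives by a bounded factor and sends points of $\D(2r_0)$ into $\D(r_0^{10})$. Following it by $z\mapsto\hat z$ and using \eqref{eq:hat}, we get $\LL^{l+1}\chi(w)\ge c_0Z_l$. So $\LL^{l+1}\chi\ge c_0Z_l\chi$ on $V$, and
\[
Z_{n+l+1}\ge c_0Z_nZ_l.
\]
As $Z_0=1$, the sequence $k\mapsto\ln(c_0Z_{k-1})$ is real-valued and superadditive. Hence the supremum $p$ in (b) equals $\lim_n\frac1n\ln Z_n$, and $p\le P(\ba)$. If $p<\infty$, then inserting $Z_n\le c_0^{-1}e^{(n+1)p}$ in (a) gives $P(\ba)\le p$.

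(c) The function $\chi$ is continuous with compact support, and $4$ is not a critical value of $f_\ba^n$. So the first assertion follows from Lemma~\ref{lem:basic} and Hurwitz's theorem. The second then follows from (b).
\end{proof}

\subsection*{Moving the last tree}
For a finite configuration $\bb$, we denote by $\bb(N,y)$ the result of appending the pair $(N,y)$, whenever this is a configuration.

We compare two configurations by means of \eqref{eq:L}, marking the objects attached to the second one with a tilde. Three observations will be used. In the last two, $h$ is a finite regular function, and the constants do not depend on $h$ or on the row $\RR$.

\begin{itemize}
\item[(i)] If $\LL h\le e^\eps\tilde\LL h$ on $V$ for all finite regular $h$, then $P(\ba)\le P(\tilde\ba)+\eps$. Indeed, the inequality is trivial for $h\equiv\infty$ and the functions $\LL^n1$ are regular, so $\LL^n1\le e^{n\eps}\tilde\LL^n1$ by induction.
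\item[(ii)] If $\theta,\tilde\theta\in\RR$ and both $\tilde\varphi(\tilde\theta)/\varphi(\theta)$ and $\tilde\varphi'(\tilde\theta)/\varphi'(\theta)$ are $1+O(\eps)$ for a small $\eps$, then $\tilde H(\tilde\theta)/H(\theta)=1+O(\eps)$.
\item[(iii)] If $\theta\in\RR$ is large and $\dist(\theta,\Delta)\ge|\theta|/20$, then $H(\theta)\le C|\theta|^{-1}\sum_\RR H$. Indeed, by \eqref{eq:logder}, the values of $H$ on $\RR\cap\D(\theta,|\theta|/40)$ are comparable, and this set has at least $c|\theta|$ points.
\end{itemize}

\begin{lem}\label{lem:slide}
There are constants $C_1$ and $y_0$, independent of $\bb$ and $N$, such that
\[
P(\bb(N,y))\le P(\bb(N,y+2\pi))+C_1/y\qquad\text{for }y\ge y_0.
\]
\end{lem}

\begin{proof}
Let $\ba=\bb(N,y)$ and $\tilde\ba=\bb(N,y+2\pi)$, with $y$ large. Their last slits lie in $\D(y,y/50)$, and all other slits lie in $\D(0.51y)$. Define
\begin{align*}
\phi_0(\varphi(\theta))&=\tilde\varphi(\theta)&&\text{for }\theta\notin\D(\pm y,y/30),\\
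\phi_1(\varphi(\theta))&=\tilde\varphi(\theta+2\pi)&&\text{for }\theta\in\D(y,2y/5),
\end{align*}
and extend these maps across the trees by Remark~\ref{rem:ext}. Then $\phi_0(0)=0$, $\phi_0'(0)=1$, and $\phi_0$ has a simple pole at $\infty$. Rescale by putting $v_i(\zeta)=\phi_i(\lambda(y)\zeta)/\tilde\lambda(y)$.

By Lemma~\ref{lem:asym}, $v_0$ is holomorphic for $|\zeta-1|\ge1/10$ and $v_1$ is holomorphic for $|\zeta-1|\le1/2$. On the annulus where both conditions hold, $v_0$ tends to the identity as $y\to\infty$, and
\[
v_0-v_1=\frac{\tilde\varphi(\theta)-\tilde\varphi(\theta+2\pi)}{\tilde\lambda(y)}=O(1/y).
\]
Write the Laurent expansion of $v_0$ about $1$ as $v_0(\zeta)=a\zeta+b+E(\zeta)$, where $E(\infty)=0$. Then $a\to1$. Moreover, $E$ is also the principal part of $v_0-v_1$, so $E$ and $E'$ are $O(1/y)$ for $|\zeta-1|\ge1/8$. Since $v_0(0)=0$, we obtain
\[
v_0(\zeta)/\zeta=a+O(1/y),\qquad v_0'(\zeta)=a+O(1/y)\qquad\text{for }|\zeta-1|\ge1/8.
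\]
The same estimates follow for $v_1$ on the circle $|\zeta-1|=2/5$, and inside it by the maximum principle. The condition $\phi_0'(0)=1$ gives $a\tilde\lambda(y)/\lambda(y)=1+O(1/y)$. Thus $\phi_i(z)/z$ and $\phi_i'(z)$ are $1+O(1/y)$ at $z=\varphi(\theta)$, with $i=0$ if $\theta\notin\D(\pm y,y/10)$ and with $i=1$ if $\theta\in\D(y,y/10)$.

Define $\iota:\RR\to\RR$ by $\iota(\theta)=\theta\pm2\pi$ for $\theta\in\D(\pm y,y/10)$, and $\iota(\theta)=\theta$ otherwise. By (ii) and the evenness of $\varphi$ and $\tilde\varphi$, we have $H(\theta)\le(1+C/y)\tilde H(\iota(\theta))$. Every point of $\RR$ has at most one preimage under $\iota$, except for at most two points, which have two. These lie within $2\pi$ of $\partial\D(\pm y,y/10)$, so (iii) applies to $\tilde H$ at them. Hence $\sum_\RR H\le(1+C/y)\sum_\RR\tilde H$, and (i) finishes the proof.
\end{proof}

\begin{lem}\label{lem:insert}
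For fixed $\bb$ and $N$ we have $\limsup_{y\to\infty}P(\bb(N,y))\le P(\bb)$.
\end{lem}

\begin{proof}
Let $\ba=\bb$ and $\tilde\ba=\bb(N,y)$. Put $z_*=\varphi(y)$ and $\rho=3\pi d_N|z_*|/y$. By \eqref{eq:logder}, for large $y$ the map $\varphi$ sends the new slit into $\D(z_*,\rho)$. By Remark~\ref{rem:ext}, $\phi=\tilde\Psi\circ\Psi^{-1}$ extends univalently to the exterior of this disc, so
\[
\phi(z)=a\big(z+b+\rho E((z-z_*)/\rho)\big)
\]
with $E$ as in \eqref{eq:K3}. From $\phi(0)=0$ and $\phi'(0)=1$ we get $|b|\le\rho$ and $a\to1$ as $y\to\infty$. By the maximum principle, $\phi(z)/z\to1$ uniformly for $|z-z_*|\ge2\rho$.

Fix a large $L\in2\pi\Z$. By Koebe's theorem, $\varphi(\D(y,L))\supset\D(z_*,L\rho/(9\pi d_N))$ for large $y$. Given $\eps\in(0,1)$, it follows from \eqref{eq:K3} and (ii) that we can choose $L$ so that, for all large $y$,
\[
\tilde H(\theta)\le(1+\eps)H(\theta)\qquad\text{for }\theta\in\RR\text{ outside }\D(\pm y,L).
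\]
There remain at most $2L$ points $\theta\in\RR$, and for each of them $\theta+2L$ lies outside both discs. By \eqref{eq:K1}, $\log\tilde\varphi$ and $\log\tilde\varphi'$ are $2$-Lipschitz for $\im\theta\ge2$. Using this and (iii), we obtain for these points
\[
\tilde H(\theta)\le C_L\tilde H(\theta+2L)\le2C_LH(\theta+2L)\le\frac{C_L'}y\sum_\RR H,
\]
with constants depending on $L$. So $\sum_\RR\tilde H\le(1+2\eps)\sum_\RR H$ for large $y$. Now apply (i) with the roles of the configurations exchanged.
\end{proof}

\subsection*{Raising the pressure}
The slow growth of $\ell$ is used in the next proposition.

\begin{prop}\label{prop:area}
If a configuration $\ba$ contains $(N,Y_N)$ for all large $N$, then $P(f_\ba,2)=0$.
\end{prop}

\begin{proof}
In this proof the constants may depend on $\ba$. Let $A=\{4\le|w|\le C_0\}$ and
\[
Q_k=\{1000^k<|z|<1000^{k+1}\}\setminus(-\infty,0),\qquad k\ge1.
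\]
A \emph{tile} of $Q_k$ is a component of some $f^{-1}(Q_{k'})$, $k'>k$, which is contained in $Q_k$.

\smallskip
\emph{Step 1. The proportion of the area of $Q_k$ covered by its tiles tends to $1$.}
Choose $r$ with $|\lambda(r)|=1000^k$, so that $r=1000^{k/2+o(k)}$. Let $\eps>0$. By Lemma~\ref{lem:asym}, there is a compact set $K\subset\HH$ such that, for large $k$, the set $\varphi(rK)$ covers $Q_k$ up to a proportion $\eps$. On $\varphi(rK)$ we have $|f|\ge\sinh(cr)>1000^{k+1}$. So almost every point of this set lies in a component of some $f^{-1}(Q_{k'})$ with $k'>k$. This component is the image under $\varphi$ of a component of $\cos^{-1}(Q_{k'})$, whose diameter is bounded by an absolute constant. Hence its own diameter is $O(1000^k/r)$, and it is a tile unless it comes that close to $\partial Q_k$ or lies outside $Q_k$. This proves the claim.

\smallskip
\emph{Step 2. For large $k$ we have $\area(Q_k\cap f^{-1}(A))\ge c\,\ell(k)^{-4}\area Q_k$.}
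Let $e_N:\Omega\to\C$ be the conformal embedding of the copy of $\Omega$ at the position $Y_N$, so that $e_N(\sigma_N(\theta))=\varphi(Y_N+\theta)$. Then $e_N(B_N)\subset f^{-1}(A)$. The hyperbolic distance in $\HH$ from $Y_N+\theta_N$ to $iY_N$ is $\ln\ell(N)+O(1)$. By \eqref{eq:centre}, Koebe's theorem and \eqref{eq:logder}, on $K_0$ we have
\[
|e_N'|\asymp d_N|\varphi'(Y_N+\theta_N)|\ge c\,\ell(N)^{-2}\,Y_N|\varphi'(iY_N)|\ge c\,\ell(N)^{-2}|\lambda(Y_N)|.
\]
Thus $\area e_N(B_N)\ge c\,\ell(N)^{-4}|\lambda(Y_N)|^2$.

The points of $e_N(B_N)$ have the form $\varphi(Y_N+\theta)$ with $\theta\in\Pi_N$ and $|\im\theta|\le C$. So they are enclosed by $\varphi(\partial\D(Y_N,Y_N/10))$, and by Lemma~\ref{lem:asym} their moduli lie between $0.8|\lambda(Y_N)|$ and $1.25|\lambda(Y_N)|$ for large $N$. By the same lemma, $|\lambda(Y_{N+1})/\lambda(Y_N)|\le257$ for large $N$. Therefore, for large $k$, the closure of $Q_k$ contains some set $e_N(B_N)$. Since $Y_N\ge2^N$, we have $N\le Ck$, and the claim follows.

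\smallskip
\emph{Step 3.}
Fix a large $k_0$ and call $Q_{k_0}$ the cell of generation $0$. Inductively, a cell $W$ of generation $n$ is mapped by $f^n$ conformally onto some $Q_k$ with $k\ge k_0+n$, and the preimages in $W$ of the tiles of $Q_k$ are cells of generation $n+1$. By \eqref{eq:dist}, the distortion of $f^n$ on $W$ is bounded by an absolute constant. By Step 1, the cells of generation $n+1$ cover a proportion at least $1-\eta_n$ of $W$, where $\eta_n\le1/2$ and $\eta_n\to0$. So the cells of generation $n$ have total area at least $e^{-o(n)}$.

Since $|f(z)|\le e^{|z|}$ for large $|z|$, the equality $f^n(W)=Q_k$ implies $\ell(k)\le n+C$. By Step 2,
\[
\area\big(Q_{k_0}\cap f^{-n-1}(A)\big)\ge c\,(n+C)^{-4}e^{-o(n)}.
\]
The spherical area of $f^{-n-1}(A)$ is the integral of $S_{n+1}(2,\cdot)$ over $A$ with respect to spherical area. By regularity it is at most $CS_{n+1}(2,4)$. Hence $P(f,2)\ge0$, and Theorem~\ref{thm:pressure} gives equality.
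\end{proof}

We can now adjust the pressure by a change made arbitrarily far away.

\begin{prop}\label{prop:tune}
Let $1<t<2$, and let $\ba$ be a finite configuration with $P(\ba)<p\le0$. For every $R$ there is a finite extension $\ba'$ of $\ba$ beyond $R$, with last position $y\ge R$, such that
\[
p-2C_1/y\le P(\ba')<p.
\]
\end{prop}

\begin{proof}
We may assume $R\ge y_0$. Append to $\ba$ all pairs $(N,Y_N)$ with $N\ge N_*$, where $N_*$ is so large that this gives an extension beyond $R$. By Proposition~\ref{prop:area} and Theorem~\ref{thm:pressure}, its pressure at $t$ is positive. By Lemma~\ref{lem:Z}(c), the same is true once sufficiently many of these pairs have been appended. Consider the first pair which makes the pressure at least $p$. This gives $N\ge N_*$ and a configuration $\bb$, equal to $\ba$ or to a finite extension of $\ba$ beyond $R$, with
\[
P(\bb)<p\le P(\bb(N,Y_N)).
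\]
By Lemma~\ref{lem:insert}, there is a least $y>Y_N$ in $2\pi\Z$ such that $\ba'=\bb(N,y)$ has $P(\ba')<p$. By Lemma~\ref{lem:slide},
\[
p\le P(\bb(N,y-2\pi))\le P(\ba')+2C_1/y.\qedhere
\]
\end{proof}

\subsection*{The starting map}
We shall also use the sums taken in the metric $|dz|/|z|$,
\[
U_n(w)=\sum_{z\in f^{-n}(w)}\Big|\frac w{z(f^n)'(z)}\Big|^t,\qquad w\in V.
\]
For $w=4$, the term of $z$ is comparable to $|z|^t|(f^n)^*(z)|^{-t}$, so $S_n(4)\le CU_n(4)$. As $|\cot\theta_0|\le2$, the term of $z=\varphi(\theta)$ in $U_1(w)$ satisfies
\begin{equation}\label{eq:U}
\Big|\frac w{zf'(z)}\Big|^t\le4\Big|\frac{\varphi'(\theta)}{\varphi(\theta)}\Big|^t.
\end{equation}
For the empty configuration, $\varphi'(\theta)/\varphi(\theta)=2/\theta$. Since $t>1$, we get $U_1(w)\le C(\ln|w|)^{1-t}$ with $C$ independent of $\Lambda$. Moreover, $f^{-1}(V)\subset\{|z|\ge\Lambda\}$. From now on we fix $\Lambda$ so large that $U_1\le e^{-2}$ on this set. Then $U_n(4)\le U_1(4)e^{-2(n-1)}$, so
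\begin{equation}\label{eq:start}
P(\emptyset)<-1.
\end{equation}

\section{Proof of Theorem A}\label{sec:A}

It suffices to find a configuration $\ba$ with $P(\ba)=0$ and $\sum_nS_n(4)<\infty$. Indeed, by Section~\ref{sec:constr}, the map $f=f_\ba$ is hyperbolic and has the required order and singular values. By Theorems~\ref{thm:BKZ} and~\ref{thm:pressure}, we have $\dim_HJ_r(f)=t$, a $t$-conformal measure exists, and there is no conformal measure of smaller exponent. The Poincar\'e series converges at $t$, and also at every larger exponent, where the pressure is negative. By Proposition~\ref{prop:01}, all conformal measures give full mass to $I(f)$.

\medskip
\noindent\emph{Case $t=2$.}
Take $\ba=((N,Y_N))_{N\ge1}$. Then $P(\ba)=0$ by Proposition~\ref{prop:area}. All forward images of $A_0=\{4\le|w|\le5\}$ lie in $\D(2)$, so the sets $f^{-n}(A_0)$ are pairwise disjoint. Their spherical areas are comparable to $S_n(4)$, and hence $\sum_nS_n(4)<\infty$.

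\medskip
\noindent\emph{Case $1<t<2$.}
We construct finite configurations $\ba_k$ with $P(\ba_k)<-2^{-k}$ and an increasing sequence $R_k\to\infty$. By \eqref{eq:start}, we can start with $\ba_0=\emptyset$. Given $\ba_k$, Lemma~\ref{lem:Z}(b) yields
\[
Z_n(\ba_k)\le c_0^{-1}e^{-2^{-k}n}\le c_0^{-1}e^{-\sqrt n}\qquad\text{for }n\ge4^k.
\]
By Lemma~\ref{lem:Z}(c), we can choose $R_k$ so that every extension $\ba$ of $\ba_k$ beyond $R_k$ satisfies
\begin{equation}\label{eq:indA}
P(\ba)\ge P(\ba_k)-2^{-k},\qquad Z_n(\ba)\le2c_0^{-1}e^{-\sqrt n}\quad\text{for }4^k\le n<4^{k+1}.
\end{equation}
Proposition~\ref{prop:tune}, with $p=-2^{-k-1}$ and a large $R\ge R_k$, gives a finite extension $\ba_{k+1}$ of $\ba_k$ beyond $R_k$ with
\[
-2^{-k}\le P(\ba_{k+1})<-2^{-k-1}.
\]

Let $\ba$ be the union of the configurations $\ba_k$. It satisfies \eqref{eq:indA} for all $k$. Thus $P(\ba)\ge0$, and $Z_n(\ba)\le2c_0^{-1}e^{-\sqrt n}$ for all $n\ge1$. By Lemma~\ref{lem:Z}(a), $\sum_nS_n(4)<\infty$, which also gives $P(\ba)\le0$. This proves Theorem~A.\qed

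\section{Proof of Theorem B}\label{sec:B}

Let $1<t<2$. We first show that the precision of Proposition~\ref{prop:tune} is enough to make the Poincar\'e series large.

\begin{lem}\label{lem:large}
Let $\ba$ be a finite configuration with a sufficiently large last position $y$. If $P(\ba)\ge-2C_1/y$, then $\sum_nZ_n(\ba)\ge c\,y/(\ln y)^{14}$.
\end{lem}

\begin{proof}
On every row $\RR$ we have $|\varphi'/\varphi|\le2$ by \eqref{eq:K1}, and $|\varphi'(\theta)/\varphi(\theta)|\le3/|\theta|$ for $|\theta|\ge2y$ by \eqref{eq:logder}. By \eqref{eq:U}, the function $U_1$ is bounded on $V$, and the terms with $|\theta|\ge2y$ contribute at most $Cy^{1-t}\le1/2$ to it.

The sequence $\sup_VU_n$ is therefore finite and submultiplicative. Since $S_n(4)\le CU_n(4)$, it follows that $\sup_VU_n\ge e^{nP(\ba)}$. Locally, $U_n$ is the sum of the subharmonic functions $|wg'(w)/g(w)|^t$ over the branches $g$ of $f^{-n}$, and by \eqref{eq:dist} this sum converges locally uniformly. So $U_n$ is continuous, subharmonic and bounded on $V$, and it attains its supremum on the circle $|w|=4$. Using \eqref{eq:dist} again, we get $U_n(4)\ge ce^{nP(\ba)}$. Hence
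\begin{equation}\label{eq:sumU}
\sum_{n\ge1}U_n(4)\ge cy.
\end{equation}

Now split the sum $U_n(4)$, $n\ge1$, according to the position of $z=\varphi(\theta)\in f^{-n}(4)$. By the chain rule, the points with $|\theta|\ge2y$ contribute at most $U_{n-1}(4)/2$. The other points are enclosed by $\varphi(\{|\theta|=2y\})$, so they satisfy $|z|\le5|\lambda(y)|\le Cy^2$. For them, \eqref{eq:hat} gives $|z|^t\le C(\ln y)^{14}|f^*(\hat z)|^{-t}$. Therefore
\[
U_n(4)\le\tfrac12U_{n-1}(4)+C(\ln y)^{14}S_{n+1}(4).
\]
Summing over $1\le n\le n'$ and letting $n'\to\infty$, we obtain
\[
\sum_{n\ge1}U_n(4)\le1+C(\ln y)^{14}\sum_nS_n(4).
\]
The lemma follows from \eqref{eq:sumU} and Lemma~\ref{lem:Z}(a).
\end{proof}

We construct finite configurations $\ba_k$ with $P(\ba_k)<0$, integers $n_k$, and an increasing sequence $R_k\to\infty$, starting with $\ba_0=\emptyset$ and $R_0=1$. Let $k\ge1$. Proposition~\ref{prop:tune}, with $p=0$ and a large $R$, and Lemma~\ref{lem:large} give a finite extension $\ba_k$ of $\ba_{k-1}$ beyond $R_{k-1}$ with $P(\ba_k)<0$ and $\sum_nZ_n(\ba_k)>k$. Since $Z_n(\ba_k)\to0$ as $n\to\infty$, there is $n_k$ such that $\ba=\ba_k$ satisfies
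\begin{equation}\label{eq:indB}
\sum_{n\le n_k}Z_n(\ba)>k,\qquad Z_n(\ba)<1/k\quad\text{for }n_k\le n\le n_k+k.
\end{equation}
By Lemma~\ref{lem:Z}(c), we can choose $R_k$ so that \eqref{eq:indB} holds for every extension $\ba$ of $\ba_k$ beyond $R_k$.

Let $\ba$ be the union of the configurations $\ba_k$, and let $f=f_\ba$. By Lemma~\ref{lem:Z}(c), $P(\ba)\le0$. By \eqref{eq:indB}, the Poincar\'e series diverges, so $P(\ba)=0$. By Proposition~\ref{prop:01}, every $t$-conformal measure $m$ satisfies $m(J_r(f))=1$.

By Lemma~\ref{lem:Z}(b) we have $Z_n\le c_0^{-1}$ for all $n$. So Lemma~\ref{lem:Z}(a) and \eqref{eq:indB} give
\[
S_{n_k}(4)\le\frac1k\sum_{j\le k}a_j+\frac1{c_0}\sum_{j>k}a_j\to0\qquad\text{as }k\to\infty.
\]
By regularity and \eqref{eq:pull}, $m(f^{-n_k}(K))\to0$ for every compact $K\subset J(f)$. If $\mu$ is a finite invariant measure which is absolutely continuous with respect to $m$, then $\mu(K)=\mu(f^{-n_k}(K))\to0$. Hence $\mu=0$. This proves Theorem~B.\qed

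\begin{thebibliography}{ILRS23}

\bibitem[ADU93]{ADU}
J.~Aaronson, M.~Denker and M.~Urba\'nski, \emph{Ergodic theory for Markov fibred systems and parabolic rational maps}, Trans. Amer. Math. Soc. \textbf{337} (1993), 495--548.

\bibitem[Ber93]{Ber}
W.~Bergweiler, \emph{Iteration of meromorphic functions}, Bull. Amer. Math. Soc. (N.S.) \textbf{29} (1993), 151--188.

\bibitem[Bis14]{Bis}
C.~J. Bishop, \emph{True trees are dense}, Invent. Math. \textbf{197} (2014), 433--452.

\bibitem[BKZ09]{BKZ09}
K.~Bara\'nski, B.~Karpi\'nska and A.~Zdunik, \emph{Hyperbolic dimension of Julia sets of meromorphic maps with logarithmic tracts}, Int. Math. Res. Not. IMRN (2009), no.~4, 615--624.

\bibitem[BKZ12]{BKZ12}
K.~Bara\'nski, B.~Karpi\'nska and A.~Zdunik, \emph{Bowen's formula for meromorphic functions}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 1165--1189.

\bibitem[BKZ18]{BKZ18}
K.~Bara\'nski, B.~Karpi\'nska and A.~Zdunik, \emph{Conformal measures for meromorphic maps}, Ann. Acad. Sci. Fenn. Math. \textbf{43} (2018), 247--266; arXiv:1608.08797.

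\bibitem[Bow79]{Bow}
R.~Bowen, \emph{Hausdorff dimension of quasicircles}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{50} (1979), 11--25.

\bibitem[ILRS23]{ILRS}
O.~Ivrii, P.~Lin, S.~Rohde and E.~Sygal, \emph{Shapes of infinite conformally balanced trees}, arXiv:2310.20627.

\bibitem[MaU96]{MaU}
R.~D. Mauldin and M.~Urba\'nski, \emph{Dimensions and measures in infinite iterated function systems}, Proc. London Math. Soc. (3) \textbf{73} (1996), 105--154.

\bibitem[McM87]{McM}
C.~McMullen, \emph{Area and Hausdorff dimension of Julia sets of entire functions}, Trans. Amer. Math. Soc. \textbf{300} (1987), 329--342.

\bibitem[MU10]{MU10}
V.~Mayer and M.~Urba\'nski, \emph{Thermodynamical formalism and multifractal analysis for meromorphic functions of finite order}, Mem. Amer. Math. Soc. \textbf{203} (2010), no.~954.

\bibitem[MU20a]{MU20}
V.~Mayer and M.~Urba\'nski, \emph{Thermodynamic formalism and integral means spectrum of logarithmic tracts for transcendental entire functions}, Trans. Amer. Math. Soc. \textbf{373} (2020), 7669--7711.

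\bibitem[MU20b]{MUs}
V.~Mayer and M.~Urba\'nski, \emph{Thermodynamic formalism and geometric applications for transcendental meromorphic and entire functions}, arXiv:2007.15875.

\bibitem[MZ21]{MZ}
V.~Mayer and A.~Zdunik, \emph{The failure of Ruelle's property for entire functions}, Adv. Math. \textbf{384} (2021); arXiv:1902.03753.

\bibitem[Rem14]{Rem}
L.~Rempe-Gillen, \emph{Hyperbolic entire functions with full hyperbolic dimension and approximation by Eremenko--Lyubich functions}, Proc. Lond. Math. Soc. (3) \textbf{108} (2014), 1193--1225.

\bibitem[Sar01]{Sar}
O.~Sarig, \emph{Thermodynamic formalism for null recurrent potentials}, Israel J. Math. \textbf{121} (2001), 285--311.

\bibitem[Sul83]{Sul}
D.~Sullivan, \emph{Conformal dynamical systems}, Geometric dynamics, Lecture Notes in Math., vol.~1007, Springer, 1983, pp.~725--752.

\bibitem[Tho16]{Tho}
K.~Thomsen, \emph{Dissipative conformal measures on locally compact spaces}, Ergodic Theory Dynam. Systems \textbf{36} (2016), 649--670; arXiv:1312.5969.

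\bibitem[UZ03]{UZ03}
M.~Urba\'nski and A.~Zdunik, \emph{The finer geometry and dynamics of the hyperbolic exponential family}, Michigan Math. J. \textbf{51} (2003), 227--250.

\bibitem[UZ04]{UZ04}
M.~Urba\'nski and A.~Zdunik, \emph{Real analyticity of Hausdorff dimension of finer Julia sets of exponential family}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 279--315.

\end{thebibliography}

\end{document}
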